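\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newenvironment{stmt}[1]{\par\medskip\refstepcounter{equation}%
\noindent{\bf(\theequation) #1.}\ \itshape}{\par\medskip}
\newenvironment{para}[1]{\par\medskip\refstepcounter{equation}%
\noindent{\bf(\theequation) #1.}\ }{\par\medskip}
\newcommand{\pf}{\noindent{\em Proof}}
\newcommand{\fp}{\quad$\square$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Half-twists and the Morse theory\\[3pt] of flat connections}

\bigskip\bigskip

\noindent
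Puncture a closed oriented surface of genus $g$ once, and consider the
flat $\SU$ connections whose holonomy about the puncture is $-I$. Their
moduli space $M_g$ is a compact manifold, on which half the trace of the
holonomy along a non-separating simple loop defines a smooth function
$f$. This is known to be a {\em perfect} Bott-Morse function: the Betti
numbers of $M_g$ are those of the critical submanifolds, shifted by their
indices and added up. The purpose of this paper is to show that
perfection is forced by a single symmetry.

The Betti numbers of $M_g$ were found by Newstead \cite{n}, and again by
Harder and Narasimhan \cite{hn} and by Atiyah and Bott \cite{ab}. Jeffrey
and Weitsman \cite{jw} determined the critical submanifolds of $f$ and
deduced perfection by comparison with the known answer. Thaddeus \cite{t}
then gave a proof that does not presuppose the Betti numbers. He divides
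the differentials of the Morse spectral sequence into eight components.
Some vanish by Frankel's theorem on moment maps, applied to a symplectic
cut for Goldman's circle action. Others vanish by a parity argument using
the half-twist of the last handle of the surface, and the remaining one
by the module structure of the spectral sequence.

Our observation is that one should give a half-twist to {\em every}
handle. By induction on the genus, the resulting map has $(-1)^d$ as its
only eigenvalue on each cohomology group of degree $d$ arising in the
Morse theory of $f$. Connecting homomorphisms raise the degree by one, so
they all vanish at once. The Bott-Morse property can be checked by a short
calculation with quaternions, so no symplectic geometry is needed
anywhere. The proof uses only the basic theorem of Bott-Morse theory and
the Thom and Gysin sequences.

The half-twist, and the idea of using its signs to kill differentials, are
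taken from \cite{t}; Saveliev and Wang \cite{sw} argue similarly on a real
moduli space in genus two. The general principle we use is a Bott-Morse
variant of a theorem of Farber and Sch\"utz \cite[\S3]{fs}. They show that
if the critical points of a Morse function are the fixed points of an
involution preserving it, then the function is perfect and the involution
acts by $(-1)^d$ in degree $d$. That our map has this sign pattern on
$H^*(M_g)$ could be predicted from the work of Atiyah and Bott (see
Donaldson \cite{d}), but here it is proved along with the theorem.

Section \ref{bkg} defines the moduli space, states the main theorem and
derives the Poincar\'e polynomial. Section \ref{par} gives the criterion
for perfection, and \S\ref{proof} proves the main theorem. The last two
sections are supplements, on surfaces with more punctures and on integer
coefficients. Until \S\ref{int}, cohomology is rational.

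\section{The moduli space and the trace function}
\label{bkg}

Regard $G=\SU$ as the unit quaternions, so that $\frac12\tr$ is the real
part and the Lie algebra $\g$ is the Euclidean space with orthonormal
basis $i,j,k$. Let $T\subset G$ be the circle of unit complex numbers. For
any number of pairs of elements of $G$, write
$$c(A_1,B_1,A_2,B_2,\dots)=\prod_\ell\,[A_\ell,B_\ell],
\qquad [A,B]=ABA^{-1}B^{-1}.$$
We view the derivative $Dc$ as $\g$-valued, by right translation. The
following fact is standard; compare Igusa \cite{i} and Goldman \cite{g1}.

\begin{stmt}{Lemma}\label{dc}%
A vector $\xi\in\g$ is orthogonal to the image of $Dc$ at $x$ if and only
if it commutes with every entry of $x$. Hence at a critical point of $c$
the entries commute with each other, and $c=1$.
\end{stmt}

\pf. The derivative of $[Ae^{ta},Be^{tb}]$ at $t=0$ is
$$\Ad_{AB}\bigl((\Ad_B^{-1}-1)\,a+(1-\Ad_A^{-1})\,b\bigr).$$
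For a rotation $R$, the orthogonal complement of the image of $R-1$ is the
fixed space of $R$. So $\xi$ is orthogonal to all these vectors exactly
when $\Ad_{AB}^{-1}\xi$, or equivalently $\xi$, commutes with $A$ and $B$.
If this holds for the first pair of $x$, then $\Ad_{[A_1,B_1]}$ fixes
$\xi$, and the rule $D(uv)=Du+\Ad_u Dv$ lets us discard that pair and
continue. Finally, the elements of $G$ commuting with a given $\xi\neq0$
form a circle. \fp

Thus $N_g=c^{-1}(-1)\subset G^{2g}$ is a compact manifold. The group
$G/{\pm1}$ acts freely on it by conjugation, since a tuple commuting with
a non-central element lies in a circle and has $c=1$. The quotient is the
moduli space $M_g$. Note that $M_0$ is empty. For $g\geq1$ we single out
the last pair, writing a point of $M_g$ as $[x,A,B]$, where
$$x\in G^{2g-2},\qquad c(x)=-[A,B]^{-1}.$$
The function to be studied is $f[x,A,B]=\re A$.

\begin{stmt}{Main Theorem}
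For every $g\geq1$, the function $f:M_g\to\R$ is Bott-Morse and perfect.
\end{stmt}

\begin{para}{The critical set}\label{crit}%
As in \cite{jw,t}, the critical submanifolds will turn out to be
$$S_-=\{A=-1\},\qquad S_0=\{[x,i,j]:x\in T^{2g-2}\},\qquad S_+=\{A=1\},$$
of indices $0$, $2g-2$ and $3$. The middle one is a torus of dimension
$2g-2$. If $A=\pm1$, then $B$ is unconstrained and $x\in N_{g-1}$, so
$S_\pm=(N_{g-1}\times G)/G$. This is an oriented $3$-sphere bundle over
$M_{g-1}$ with the section $B=1$. Its Gysin sequence therefore breaks into
short exact sequences
\begin{equation}\label{gysin}
0\longrightarrow H^d(M_{g-1})\longrightarrow H^d(S_\pm)
\longrightarrow H^{d-3}(M_{g-1})\longrightarrow0.
\end{equation}
\end{para}

\begin{stmt}{Corollary (Harder-Narasimhan formula)}
$$P_t(M_g)=\frac{(1+t^3)^{2g}-(t+t^2)^{2g}}{(1-t^2)(1-t^4)}.$$
\end{stmt}

\pf. By the theorem and (\ref{crit}), the Poincar\'e polynomials satisfy
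$$P_t(M_g)=(1+t^3)^2P_t(M_{g-1})+(t+t^2)^{2g-2},\qquad P_t(M_0)=0.$$
Sum the geometric series, using $(1+t^3)^2-(t+t^2)^2=(1-t^2)(1-t^4)$. \fp

\section{A parity criterion for perfection}
\label{par}

Let $f$ be a Bott-Morse function on a closed manifold $M$. Divide its
critical set into disjoint closed submanifolds $S$, on each of which $f$
and the index $\lambda_S$ are constant. Near $S$, the manifold is modelled
on a sum $E^-\oplus E^+$ of Euclidean bundles over $S$, with
$f=f(S)-|v^-|^2+|v^+|^2$. Suppose that the negative bundles $E^-$ are
oriented, and put $M^a=f^{-1}(-\infty,a]$. If $a$ is a critical value and
$\eps$ is small, then by Bott's theorem \cite{b}, restriction to the disc
bundles $\{|v^-|^2\leq\eps\}\subset E^-$ followed by the Thom isomorphism
gives
\begin{equation}\label{thom}
H^d(M^{a+\eps},M^{a-\eps})\cong\bigoplus_{f(S)=a}H^{d-\lambda_S}(S).
\end{equation}

Now let $\sigma$ be a diffeomorphism preserving $f$ and each $S$. Since it
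preserves the Hessian, its derivative followed by projection to $E^-$ is
an automorphism of $E^-$ covering $\sigma|_S$. Say that $\sigma$ has
{\em sign} $+1$ or $-1$ along $S$ if this automorphism preserves or
reverses the orientation. The choice of $E^-$ does not matter, because the
maximal negative subspaces of a nondegenerate form make up a contractible
set. Shrinking $v^+$ to zero never increases $f$, so on the disc bundle
$\sigma$ is homotopic, as a map of pairs, to its projection to $E^-$.
Hence $\sigma^*$ acts on the summand of (\ref{thom}) belonging to $S$ as
the sign times $(\sigma|_S)^*$.

Call a self-map of a space or pair {\em alternating} if, for every $d$,
all its complex eigenvalues on $H^d$ equal $(-1)^d$.

\begin{stmt}{Lemma}\label{parity}%
Suppose that, for each $S$, the map $\sigma$ is alternating on $S$ and has
sign $(-1)^{\lambda_S}$ along $S$. Then $f$ is perfect, and $\sigma$ is
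alternating on $M$.
\end{stmt}

\pf. By (\ref{thom}), $\sigma$ is alternating on each pair
$(M^{a+\eps},M^{a-\eps})$. Working upward from the empty set, assume that
it is alternating on $M^{a-\eps}$. The connecting homomorphism
$$H^d(M^{a-\eps})\longrightarrow H^{d+1}(M^{a+\eps},M^{a-\eps})$$
then intertwines two operators with no common eigenvalue, so it is zero.
This leaves exact sequences
$$0\longrightarrow H^d(M^{a+\eps},M^{a-\eps})\longrightarrow
H^d(M^{a+\eps})\longrightarrow H^d(M^{a-\eps})\longrightarrow0.$$
They show that $\sigma$ is alternating on $M^{a+\eps}$ and that the Betti
numbers add. After the last critical value we have
$P_t(M)=\sum_S t^{\lambda_S}P_t(S)$. \fp

\section{Proof of the main theorem}
\label{proof}

Three lemmas show that $f$ is Bott-Morse, with the critical set described
in (\ref{crit}). The first treats the points where $A$ and $B$ commute,
and the other two treat the rest. After that it remains only to apply
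Lemma \ref{parity}.

\begin{stmt}{Lemma}\label{ends}%
The critical points of $f$ with $[A,B]=1$ form the nondegenerate critical
submanifolds $S_-$ and $S_+$, of indices $0$ and $3$. Their normal bundles
are oriented by the derivative of $A$.
\end{stmt}

\pf. If $[A,B]=1$, then $c(x)=-1$, so $c$ is a submersion at $x$ by Lemma
\ref{dc}. Any variation of $(A,B)$ can therefore be matched by one of $x$,
and $A:N_g\to G$ is a submersion at $(x,A,B)$. But $\re$ is the height
function on the $3$-sphere $G$, whose only critical points are a
nondegenerate minimum at $-1$ and a nondegenerate maximum at $1$. The
derivative of $A$ identifies the normal spaces of $\{A=\pm1\}$ with $\g$.
Conjugation acts on $\g$ by rotations, so its orientation descends to the
quotient. \fp

On the rest of $M_g$ the last pair can be eliminated. Squaring is a
diffeomorphism from the hemisphere $\{q\in G:\re q>0\}$ to
$G\setminus\{-1\}$. So the formula $p(q^2)=\im q/\re q$, for $q$ in this
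hemisphere, defines a diffeomorphism $p:G\setminus\{-1\}\to\g$. (It is
stereographic projection.) Its derivative at $1$ is $\frac12$. Put
$$W=\{x\in G^{2g-2}:c(x)\neq-1\},\qquad h(x)=\langle p(c(x)),i\rangle.$$

\begin{stmt}{Lemma}\label{chart}%
The open set $\{[A,B]\neq1\}\subset M_g$ is diffeomorphic to $W$, in such
a way that $f=h/\sqrt{1+h^2}$ and $S_0$ corresponds to $T^{2g-2}$.
\end{stmt}

\pf. If $A$ and $B$ do not commute, their imaginary parts are linearly
independent. By Gram-Schmidt, a unique rotation, depending smoothly on the
pair, brings it to the normal form
$$A=e^{i\theta},\quad B=z+rj,\qquad 0<\theta<\pi,\quad z\in\C,\quad r>0.$$
We now use the classical half-turn inverting two generators: conjugation
by $k$ sends $A,B$ to $A^{-1},B^{-1}$. Consequently
$$q=k(AB)^{-1}=r\sin\theta+ir\cos\theta+ze^{i\theta}k$$
satisfies $q^2=-BAB^{-1}A^{-1}$, and the equation of $M_g$ becomes
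$c(x)=q^2$. The displayed formula shows that $(A,B)\mapsto q$ is a
diffeomorphism from the normal forms to the hemisphere $\re q>0$. So the
equation has a solution $(A,B)$ in normal form just when $x\in W$, and
that solution is unique and smooth in $x$. Moreover $h(x)=\cot\theta$,
while $f=\cos\theta$. Finally, $c(x)=1$ gives $q=1$ and $(A,B)=(i,j)$. \fp

\begin{stmt}{Lemma}\label{torus}%
The critical set of $h$ is $T^{2g-2}$. It is nondegenerate of index
$2g-2$, with orientable negative bundle.
\end{stmt}

\pf. As $p$ is a diffeomorphism, a critical point of $h$ is critical for
$c$, and so has $c=1$. Where $c=1$ we have
$Dh=\frac12\langle Dc,i\rangle$. By Lemma \ref{dc}, this vanishes exactly
when all entries commute with $i$, that is, on $T^{2g-2}$.

Near $\mathbf 1=(1,\dots,1)$, write $A_\ell=\exp a_\ell$ and
$B_\ell=\exp b_\ell$. Up to terms of third order,
$$c=1+\sum_\ell(a_\ell b_\ell-b_\ell a_\ell),\qquad
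h=\sum_\ell\langle a_\ell\times b_\ell,\,i\rangle.$$
On the normal space, where $a_\ell,b_\ell\in\R j\oplus\R k$, this is a sum
of $g-1$ determinants of size $2\times2$. It is nondegenerate of index
$2g-2$. By continuity the same holds at all points of the torus near
$\mathbf 1$.

Any other point of the torus can be moved into this neighborhood by a
diffeomorphism of $G^{2g-2}$ preserving $c$, and hence $h$. Indeed, the
commutator of a pair is unchanged by changes of sign and by the flows
$$(A,B)\mapsto(A,\,Be^{t\im A}),\qquad(A,B)\mapsto(Ae^{t\im B},\,B),$$
which are versions of Goldman's twist flows \cite{g2}. A pair
$(\pm1,\pm1)$ goes to $(1,1)$ by changes of sign. For any other pair in
$T^2$, a non-central entry lets us move the other entry anywhere in $T$.
In two steps we reach $(w,w)$, with $w\neq\pm1$ as near to $1$ as we like.

Lastly, conjugation by $e^{i\pi/4}$ preserves $h$ and the standard metric,
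fixes the torus, and acts on its normal bundle with square $-1$. The
negative eigenbundle of the Hessian is therefore complex, and so
orientable. \fp

\begin{para}{The half-twists}\label{twist}%
Define $\rho:G^2\to G^2$ by inverting both entries and conjugating by
their product:
$$\rho(A,B)=(AB)\,(A^{-1},B^{-1})\,(AB)^{-1}.$$
This is the half-twist of \cite{t}. It commutes with conjugation and
preserves $[A,B]$ and $\re A$. It is a diffeomorphism, because its square
is conjugation by $[A,B]$. On commuting pairs it is simply inversion, and
its derivative at $(1,1)$ is $-1$.

Let $\sigma$ apply $\rho$ to every pair of a tuple. It induces a
diffeomorphism of $M_g$ preserving $f$. We prove by induction on $g$ that
{\em $f$ is perfect and $\sigma$ is alternating on $M_g$}. Since $M_0$ is
empty, we may assume that $\sigma$ is alternating on $M_{g-1}$. Both
conclusions then follow from Lemma \ref{parity}, once its hypotheses are
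checked on $S_\pm$ and $S_0$.
\end{para}

\begin{para}{The action along \boldmath$S_\pm$}\label{spm}%
Here $\sigma[x,\pm1,B]=[\sigma x,\pm1,B^{-1}]$. This covers $\sigma$ on
$M_{g-1}$ and reverses the orientation of the fiber $S^3$. So $\sigma^*$
commutes with the first map of (\ref{gysin}) and anticommutes with the
second. Its eigenvalues on $H^d(S_\pm)$ are thus $(-1)^d$ and
$-(-1)^{d-3}$, which are equal. Hence $\sigma$ is alternating on $S_\pm$.

Along $S_-$ the negative bundle is zero, and the sign is $+1$. Along $S_+$
it is the whole normal bundle, with fiber $\g$ as in Lemma \ref{ends}.
Differentiating $(AB)A^{-1}(AB)^{-1}$ at $A=1$ gives $a\mapsto-BaB^{-1}$,
so the sign is $(-1)^3$, as required.
\end{para}

\begin{para}{The action along \boldmath$S_0$}\label{s0}%
For a pair in the normal form of Lemma \ref{chart}, inversion is
conjugation by $k^{-1}$, so $\rho(A,B)=q^{-1}(A,B)\,q$. On $W$, therefore,
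the diffeomorphism of $M_g$ takes the form
$$x\longmapsto q\,\sigma(x)\,q^{-1},\qquad q^2=c(x),\quad\re q>0.$$
On the torus $T^{2g-2}$ this is inversion, which is alternating. Its
derivative at the fixed point $\mathbf 1$ is $-1$, so it multiplies the
orientation of the negative space there by $(-1)^{2g-2}$. The torus is
connected, so this is the sign along all of it. The main theorem is
proved. \fp
\end{para}

\section{More punctures}
\label{punct}

Thaddeus extends his theorem to surfaces with several punctures
\cite[\S4]{t}. The present argument extends too, although to start the
induction it needs a known fact about genus zero which his does not.

Fix conjugacy classes $\Gamma_1,\dots,\Gamma_n\subset G$, and let
$M_{g,n}$ be the space of solutions of
$$C_1\cdots C_n\prod_{\ell=1}^g[A_\ell,B_\ell]=-1,\qquad C_m\in\Gamma_m,$$
modulo conjugation. (The sign can be absorbed in $\Gamma_1$.) Assume that
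no solution has all its entries commuting, a condition independent of $g$.
The fact we need is that {\em $M_{0,n}$ then has no rational cohomology in
odd degrees}. Indeed, it is a smooth moduli space of parabolic bundles on
the projective line \cite{ms}, and the generators of its cohomology given
by Biswas and Raghavendra \cite{br} all have even degree in genus zero.

\begin{stmt}{Theorem}
For $g\geq1$, the function $f=\re A_g$ on $M_{g,n}$ is Bott-Morse and
perfect.
\end{stmt}

\pf. Include the $C_m$ among the entries of $x$, put the factor
$C_1\cdots C_n$ in front of $c$, and let $\sigma$ fix each $C_m$. The
tangent space to $\Gamma_m$ at $C_m$ translates to the image of
$\Ad_{C_m}-1$, so the first assertion of Lemma \ref{dc} still holds, and
$-1$ is a regular value of $c$. Lemma \ref{ends}, the diffeomorphism of
Lemma \ref{chart}, and (\ref{spm}) carry over unchanged.

Let $F\subset W$ be the set of $x$ with all entries in $T$, a finite union
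of tori. Its points are critical, since $h$ is invariant under conjugation
by $T$ and locally constant on the fixed set $F$. We claim that
$\operatorname{dist}(x,F)=O(\delta)$ on compact subsets of $W$, where
$\delta=|Dh(x)|$. This implies both that $F$ is the whole critical set of
$h$ and that it is nondegenerate.

With $(A,B)$ in normal form, put $P=c(x)A=-BAB^{-1}$, so that
$P\neq\pm1$. Differentiating $\re(c(x)e^{i\theta})=-\cos\theta$, and
recalling that $h=\cot\theta$, gives $\langle Dc,\im P\rangle=O(\delta)$.
In the proof of Lemma \ref{dc}, replace each equality by an equality up to
$O(\delta)$. It shows that $P$ commutes up to $O(\delta)$ with each entry
of $x$, hence with $c(x)$, hence with $A$. Since $A\in T$ is non-central,
$P$ lies within $O(\delta)$ of $T$. Since $P$ is non-central, so does each
entry of $x$. This proves the claim.

The negative bundles along $F$ are complex, as in Lemma \ref{torus}. The
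map of (\ref{s0}) inverts each torus in $F$. It also commutes with
conjugation by $T$, so it is complex linear on the normal bundle. Thus
each index is even and each sign is $+1$. Finally, $\sigma$ is the
identity on $M_{0,n}$, and this is alternating because the odd cohomology
vanishes. Lemma \ref{parity} now applies inductively as before. \fp

\section{A remark on coefficients}
\label{int}

Although the parity argument distinguishes $1$ from $-1$, nothing is lost
at the prime $2$. As in \cite[\S5]{t}, the rational statement implies the
integral one.

\begin{stmt}{Proposition}
The groups $H^*(M_g,\Z)$ are free, and $f$ is perfect on $M_g$ over every
field.
\end{stmt}

\pf. Assume inductively that $H^*(M_{g-1},\Z)$ is free. Both (\ref{gysin})
and (\ref{thom}) hold over $\Z$, so the integral cohomology of the critical
submanifolds, and of the pairs $(M_g^{a+\eps},M_g^{a-\eps})$, is free. The
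integral connecting homomorphisms take values in these free groups and
vanish rationally, so they vanish. Hence $H^*(M_g,\Z)$ is an iterated
extension of free groups, and is free. The Betti numbers of $M_g$ and of
the critical submanifolds are therefore the same over every field. \fp

\end{document}
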